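\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\Hn}{\hat H_q(n)}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{The Higher Rank Askey--Wilson Algebra\\
and a Higher Rank Analog of the Universal DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a nonzero element of a field $\F$, with $q^4\ne1$. Terwilliger embedded the universal
Askey--Wilson algebra in the universal DAHA $\hat H_q$ of type $(C_1^\vee,C_1)$. We extend his theorem to
every rank. For $n\ge3$ we define an algebra $\Hn$ by invertible generators $t_0,\dots,t_n$ and the
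following relations: $t_0t_1\cdots t_n=q^{2-n}$, and for each cyclic interval $I$ the element
$t_I+t_I^{-1}$ commutes with $t_k$ for all $k\notin I$, where $t_I=q^{|I|-1}\prod_{i\in I}t_i$. One has
$\hat H_q(3)=\hat H_q$. We prove that the Askey--Wilson algebra $\AW(n)$ of rank $n-2$ embeds in $\Hn$ by
\[
\Lambda_K\mapsto t_K+t_K^{-1},\qquad K\subseteq\{1,\dots,n\}.
\]
The embedding respects the action of the braid group $B_n$, and $\Hn$ is a finitely generated module over
its image. We obtain a basis of $\Hn$ that is permuted by $B_n$, the centralizer of $t_0$, and, when $q$ is
not a root of unity, the center. The main step is an embedding theorem for the Kauffman bracket skein
algebra of any oriented surface with boundary, over any commutative ring.
\end{abstract}

\section{Introduction}

Zhedanov \cite{Zh} introduced the Askey--Wilson algebra to describe the bispectrality of the Askey--Wilson
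polynomials. Koornwinder \cite{Koo1,Koo2} related it to the double affine Hecke algebra (DAHA) of type
$(C_1^\vee,C_1)$. Building on this and on \cite{IT}, Terwilliger \cite{Ter} found a universal form of the
relationship, which we recall first.

Throughout, $\F$ is a field, $q\in\F$ is nonzero with $q^4\ne1$, and $n\ge3$ is an integer. We write
$[n]=\{1,\dots,n\}$. Algebras are associative and unital.

The universal DAHA $\hat H_q$ has invertible generators $t_0,t_1,t_2,t_3$, subject to
$t_0t_1t_2t_3=q^{-1}$ and the centrality of each $t_i+t_i^{-1}$. The universal Askey--Wilson algebra
$\Delta_q$ has generators $A,B,C$, subject to the centrality of $A+(qBC-q^{-1}CB)/(q^2-q^{-2})$ and its
two cyclic permutations. The main theorem of \cite{Ter} says that
\begin{equation}\label{eq:ter}
A\mapsto t_1t_0+(t_1t_0)^{-1},\qquad B\mapsto t_3t_0+(t_3t_0)^{-1},\qquad C\mapsto t_2t_0+(t_2t_0)^{-1}
\end{equation}
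defines an injective homomorphism $\Delta_q\to\hat H_q$ that respects the action of the braid group $B_3$.
The same paper determines the centralizer of $t_0$ and, for $q$ not a root of unity, the center of
$\hat H_q$. Huang later studied these algebras at roots of unity \cite{Hu1} and compared their modules
\cite{Hu2}. In \cite[Section~7]{avatars} the injection is stated for a central extension $\AW(3)$ of
$\Delta_q$, which is the Kauffman bracket skein algebra of the four-holed sphere \cite{BP,BS}.

Since \cite{Ter} appeared, the Askey--Wilson algebra has been generalized to all ranks. Post and Walter
\cite{PW} for $n=4$, and De Bie, De Clercq and van de Vijver \cite{DDV} in general, defined a subalgebra
$\AW(n)$ of $U_q(\mathfrak{sl}_2)^{\otimes n}$ with generators $\Lambda_K$, $K\subseteq[n]$. Cooke and
Lacabanne \cite{CL} identified it with the skein algebra of the sphere with $n+1$ holes. Its relations are
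intricate already for $n=4$; see \cite{CL,CFPR}. To our knowledge, no counterpart of $\hat H_q$ and
\eqref{eq:ter} was known for $n\ge4$.

We supply one for every $n$. We define an algebra $\Hn$ by a short list of relations, in such a way that
$\hat H_q(3)=\hat H_q$, and we construct a $B_n$-equivariant injection
\[
\psi\colon\AW(n)\to\Hn,\qquad \Lambda_K\mapsto t_K+t_K^{-1},\qquad t_K=q^{|K|-1}\prod_{k\in K}t_k .
\]
For $n=3$ it restricts to \eqref{eq:ter}. The two algebras are as close as they are in rank one. Over the
image $\mathcal A$ of $\psi$ the algebra $\Hn$ is spanned by $2^n$ elements, and the centralizer of $t_0$
is $\mathcal A\oplus\mathcal At_0$. If $q$ is not a root of unity, then the center of $\Hn$ is a polynomial
algebra in $n+1$ variables.

The proof in \cite{Ter} rests on reduction rules and the Diamond Lemma. Ours is topological. To a surface
$\Sigma$ we attach a quotient $H(\Sigma)$ of the group algebra of $\pi_1(\Sigma)$. We show that its defining
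relations force the Kauffman state sum formula, and we deduce a basis of $H(\Sigma)$ and an embedding of the
skein algebra. We then show that $H(\Sigma)$ is $\Hn$ when $\Sigma$ is a sphere with $n+1$ holes.

The definition of $H(\Sigma)$ is modelled on the algebra of Brumfiel and Hilden \cite{BH}, in which every
$g+g^{-1}$ is made central. That algebra was related to commutative skein algebras by Przytycki and Sikora
\cite{PS1}. Describing a DAHA by strands in a thickened surface is an idea found in Morton and Samuelson
\cite{MS}, for the torus; see \cite{CJR} for skein constructions of modules in type $C^\vee C$. Hikami
\cite{Hi1,Hi2} constructed generalized DAHAs of another kind for two surfaces of positive genus. Our layered
diagrams are a variant of the descending diagrams of classical knot theory.

Sections \ref{s2} and \ref{s3} introduce the two algebras, and Section \ref{s4} states our five theorems
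about them. Sections \ref{s5}--\ref{s7} treat a general surface. The five theorems are proved in Sections
\ref{s8}--\ref{s10}. Section \ref{s11} returns to the case $n=3$.

\section{The higher rank Askey--Wilson algebra}\label{s2}

In this section we recall $\AW(n)$ in its skein form, with the standard facts that we need.

A \emph{surface} $\Sigma$ is compact, connected and oriented, with nonempty boundary. A \emph{curve} is a
smooth simple closed curve in its interior. A \emph{multicurve} is a possibly empty finite union of disjoint
curves, none bounding a disk, taken up to isotopy. Let $R$ be a commutative ring and $a\in R$ a unit.

Consider a crossing in a link diagram $D$, and orient its two branches in any way. The \emph{sign}
$\varepsilon$ of the crossing is $1$ if the tangents of the upper and lower branch, in this order, form a
positive basis, and $-1$ otherwise. Let $D_{\rm or}$ be the smoothing that respects the orientations, and
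$D_{\rm un}$ the other smoothing. The Kauffman relations are
\begin{equation}\label{eq:kauf}
D=a^{\varepsilon}D_{\rm or}+a^{-\varepsilon}D_{\rm un},\qquad D\sqcup\bigcirc=-(a^2+a^{-2})D .
\end{equation}

\begin{Definition}
The \emph{skein algebra} $\mathcal S(\Sigma)$ is the $R$-module spanned by the isotopy classes of framed links
in $\Sigma\times[0,1]$, modulo \eqref{eq:kauf}. The product $DD'$ places $D$ over $D'$. Fix two nearby points
$p,p'$ on one component of $\partial\Sigma$. The \emph{relative skein module} $M(\Sigma)$ is defined in the
same way, using framed tangles that consist of a link and one arc with fixed ends over $p$ and $p'$. A diagram
of such a tangle is \emph{simple} if it has no crossings and none of its curves bounds a disk. Simple diagrams
are taken up to isotopy fixing $\partial\Sigma$.
\end{Definition}

\begin{Lemma}[\cite{Prz}; see also \cite{PS2}]\label{lem:prz}
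The multicurves form an $R$-basis of $\mathcal S(\Sigma)$. The simple diagrams form an $R$-basis of $M(\Sigma)$.
\end{Lemma}

Let $\Sigma_n$ be a round disk in the plane with $n$ small holes on its horizontal diameter, numbered from
left to right. Take $p$ at the top of the outer boundary, and $p'$ slightly to its right. Paths are composed
from left to right. Let $g_i$ be the loop that goes straight from $p$ to hole $i$, circles it
counterclockwise, and returns. Then $g_1,\dots,g_n$ freely generate $\pi_1(\Sigma_n,p)$, and the outer boundary
has class $G=g_1\cdots g_n$. For $K\subseteq[n]$ let $g_K$ be the product of the $g_k$, $k\in K$, in
increasing order.

\begin{Definition}
Let $\K=\F(a)$, where $a^2=q$, and form $\mathcal S(\Sigma_n)$ over $\K$. Let $\AW(n)$ be the $\F$-span of the
multicurves. For $K\subseteq[n]$ let $\Lambda_K$ be $-1$ times the curve freely homotopic to $g_K$. This curve
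encloses the holes in $K$ and passes above the other holes.
\end{Definition}

Two multicurves in the plane cross an even number of times. Hence $\AW(n)$ is an $\F$-algebra, and
$\K\otimes_\F\AW(n)=\mathcal S(\Sigma_n)$. The $\Lambda_K$ generate $\AW(n)$ by \cite{Bu}. For $q$ an
indeterminate over $\mathbb C$, \cite[Theorem~1.1]{CL} identifies this algebra with the subalgebra of
$U_q(\mathfrak{sl}_2)^{\otimes n}$ mentioned above. (In \cite{CL} the generating curves are drawn below the
omitted holes. This choice does not affect the algebra.)

We regard the braid group $B_n$ as the group of automorphisms of $\pi_1(\Sigma_n,p)$ generated by
\begin{equation}\label{eq:artin}
\sigma_i\colon\quad g_i\mapsto g_ig_{i+1}g_i^{-1},\qquad g_{i+1}\mapsto g_i,\qquad
g_k\mapsto g_k\quad(k\ne i,i+1)
\end{equation}
for $1\le i<n$. The following facts are classical; see \cite{FM}. The group $B_n$ consists of the automorphisms
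induced by the diffeomorphisms of $\Sigma_n$ that are the identity near the outer boundary. In this way $B_n$
permutes the multicurves and the simple diagrams, and acts on $\AW(n)$ by automorphisms. Two curves that enclose
the same number of holes lie in one orbit. Conjugation by $G$ is an element of $B_n$, the full twist.

\section{The algebra $\Hn$}\label{s3}

In this section we define $\Hn$ and show that $B_n$ acts on it.

Identify $\mathbb I=\{0,1,\dots,n\}$ with the integers modulo $n+1$. An \emph{interval} is a sequence
$I=(i,i+1,\dots,i+m-1)$ in $\mathbb I$ with $1\le m\le n$. Its complement $I^c$ is again an interval. Given
invertible elements $t_0,\dots,t_n$ of an $\F$-algebra, put
\[
t_I=q^{m-1}t_it_{i+1}\cdots t_{i+m-1},\qquad T_I=t_I+t_I^{-1}.
\]

\begin{Definition}\label{def:H}
The $\F$-algebra $\Hn$ has generators $t_i^{\pm1}$ $(i\in\mathbb I)$ and relations
\begin{gather}
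t_it_i^{-1}=t_i^{-1}t_i=1\qquad(i\in\mathbb I),\nonumber\\
T_I\,t_k=t_k\,T_I\qquad(I\text{ an interval},\ k\in I^c),\label{eq:comm}\\
t_0t_1\cdots t_n=q^{2-n}.\label{eq:prod}
\end{gather}
For any subset $K=\{k_1<\dots<k_m\}$ of $[n]$ we also write $t_K=q^{m-1}t_{k_1}\cdots t_{k_m}$ and
$T_K=t_K+t_K^{-1}$. In particular $t_\varnothing=q^{-1}$.
\end{Definition}

By \eqref{eq:comm} each $T_i=t_i+t_i^{-1}$ is central. Relation \eqref{eq:prod} implies its cyclic rotations, so
\begin{equation}\label{eq:compl}
t_It_{I^c}=q\qquad\text{for every interval }I .
\end{equation}

\begin{Lemma}\label{lem:n3}
We have $\hat H_q(3)=\hat H_q$.
\end{Lemma}

\begin{proof}
We check that \eqref{eq:comm} holds in $\hat H_q$ for $|I|=2,3$. If $I^c=(k)$ then $t_I=qt_k^{-1}$, which
commutes with $t_k$. If $I^c=(k,k+1)$ then $T_I=t_kt_{k+1}+(t_kt_{k+1})^{-1}$, which commutes with $t_k$ and
$t_{k+1}$ by \cite[Corollary~6.2]{Ter}.
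\end{proof}

\begin{Lemma}\label{lem:gpres}
The assignment $g_i\mapsto qt_i$ identifies $\Hn$ with the quotient of the group algebra $\F\pi_1(\Sigma_n,p)$
by the following relations, one set for each interval $I\subseteq[n]$:
\begin{enumerate}
\item[(i)] $q^{-1}g_I+qg_I^{-1}$ commutes with $g_k$ for $k\in[n]\setminus I$;
\item[(ii)] $q^{-2}g_I+q^2g_I^{-1}$ commutes with $g_k$ for $k\in I$.
\end{enumerate}
Under this identification $g_K=qt_K$ for $K\subseteq[n]$, and $G=q^2t_0^{-1}$.
\end{Lemma}

\begin{proof}
Use \eqref{eq:prod} to eliminate $t_0$. For $I\subseteq[n]$, the relations \eqref{eq:comm} with $k\ne0$ are (i).
They imply the relation with $k=0$, because $T_I$ commutes with $t_I$. The remaining intervals are the $I^c$ with
$I\subseteq[n]$, and by \eqref{eq:compl} these give (ii).
\end{proof}

We recall one computation. In $\hat H_q$ let $A,B,C$ denote the images in \eqref{eq:ter}, and put
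$C'=qt_1t_3+(qt_1t_3)^{-1}$. By \cite[Corollary~6.2, Lemma~6.5 and its proof]{Ter} we have
$C=t_0t_2+(t_0t_2)^{-1}$ and
\begin{equation}\label{eq:CC}
qC+q^{-1}C'+AB=q^{-1}C+qC'+BA=(q^{-1}t_0+qt_0^{-1})T_2+T_1T_3 .
\end{equation}

\begin{Lemma}\label{lem:block}
Partition $\mathbb I$ into four cyclically consecutive intervals $L,I_1,I_2,I_3$. Write $x=t_{I_1}$,
$y=t_{I_2}$, $z=t_{I_3}$, and let $u$ be one of
\[
qxz,\qquad qxyzy^{-1},\qquad qy^{-1}xyz .
\]
Then $u+u^{-1}$ commutes with $t_l$ for all $l\in L$.
\end{Lemma}

\begin{proof}
We have $t_Lxyz=q^{-1}$, and each of $T_L,T_{I_1},T_{I_2},T_{I_3}$ commutes with each of $t_L,x,y,z$. So there
is a homomorphism $\hat H_q\to\Hn$ sending $(t_0,t_1,t_2,t_3)$ to $(t_L,x,y,z)$. It sends
\[
A\mapsto T_{I_2\cup I_3},\qquad B\mapsto T_{I_1\cup I_2},\qquad
q^{-1}t_0+qt_0^{-1}\mapsto T_{I_1\cup I_2\cup I_3},\qquad T_j\mapsto T_{I_j}\quad(j=1,2,3).
\]
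These images commute with $t_l$ by \eqref{eq:comm}. Since $q^4\ne1$ we can solve \eqref{eq:CC} for $C$ and $C'$,
so their images commute with $t_l$ as well. For the first choice of $u$, the element $u+u^{-1}$ is the image of
$C'$. The other two choices equal $(yt_L)^{-1}$ and $(t_Ly)^{-1}$, and for these $u+u^{-1}$ is the image of $C$.
\end{proof}

\begin{Proposition}\label{prop:braid}
The action \eqref{eq:artin} induces an action of $B_n$ on $\Hn$ by automorphisms.
\end{Proposition}

\begin{proof}
Let $t_k'$ be the proposed image of $t_k$ under $\sigma_i$ or $\sigma_i^{-1}$. Thus $(t_i',t_{i+1}')$ is
$(t_it_{i+1}t_i^{-1},t_i)$ or $(t_{i+1},t_{i+1}^{-1}t_it_{i+1})$, and $t_k'=t_k$ for the other $k$. It suffices
to show that the $t'_k$ satisfy \eqref{eq:comm} and \eqref{eq:prod}. Since $t_i't_{i+1}'=t_it_{i+1}$, they satisfy
\eqref{eq:prod}, and they satisfy \eqref{eq:comm} whenever $I$ contains both or neither of $i,i+1$. If $|I|=1$
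then $T_I'$ is conjugate to some $T_j$, hence central.

In the remaining case $I$ contains exactly one of $i,i+1$, and $K=I\setminus\{i,i+1\}$ is an interval. Let $L$ be
the complement of $I\cup\{i,i+1\}$. Then $I^c$ consists of $L$ and one more index $k$. By \eqref{eq:prod}, $t'_k$
is a scalar multiple of a word in $t'_I$, the $t_l$ $(l\in L)$ and their inverses. So we need only show that $T'_I$
commutes with $t_l$ for $l\in L$, and we may assume that $L$ is nonempty.

If $i\in I$, take $(x,y,z)=(t_K,t_i,t_{i+1})$; then $t_I'$ is $qxyzy^{-1}$ or $qxz$. If $i+1\in I$, take
$(x,y,z)=(t_i,t_{i+1},t_K)$; then $t_I'$ is $qxz$ or $qy^{-1}xyz$. Lemma \ref{lem:block} covers all four cases.
\end{proof}

\section{How $\AW(n)$ is related to $\Hn$}\label{s4}

Here are our main results. We write $\mathcal A$ for the image of the map $\psi$ in the first of them.

\begin{Theorem}\label{thm:1}
There is an injective $\F$-algebra homomorphism $\psi\colon\AW(n)\to\Hn$ such that
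\[
\psi(\Lambda_K)=t_K+t_K^{-1}\qquad\text{for all }K\subseteq[n].
\]
\end{Theorem}

\begin{Theorem}\label{thm:2}
The map $\psi$ is $B_n$-equivariant. Moreover $\Hn$ has an $\F$-basis, indexed by the simple diagrams on
$\Sigma_n$, that is permuted by $B_n$ and contains the image of every multicurve.
\end{Theorem}

\begin{Theorem}\label{thm:3}
We have $\Hn=\sum_{K\subseteq[n]}\mathcal A\,t_K$.
\end{Theorem}

\begin{Theorem}\label{thm:4}
For every nonzero integer $m$, the centralizer of $t_0^m$ in $\Hn$ is $\mathcal A\oplus\mathcal At_0$. This
algebra is obtained from $\AW(n)$ by adjoining a central element $t_0$ subject to
$t_0^2-q\Lambda_{[n]}t_0+q^2=0$.
\end{Theorem}

\begin{Theorem}\label{thm:5}
If $q$ is not a root of unity, then the center of $\Hn$ is the polynomial algebra in the algebraically
independent elements $T_0,T_1,\dots,T_n$.
\end{Theorem}

\section{An algebra attached to a surface}\label{s5}

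In Sections \ref{s5}--\ref{s7} the surface $\Sigma$, the ring $R$ and the unit $a$ are arbitrary. Put
\[
\kappa=-a^{-3},\qquad\Gamma=\pi_1(\Sigma,p).
\]
Fix a Riemannian metric and a nowhere zero vector field on $\Sigma$. For an immersed path or oriented curve $w$,
let $r(w)$ be the greatest integer not exceeding $1/2\pi$ times the total angle through which the tangent of $w$
turns relative to the field. For a curve no rounding occurs. We shall only compare paths that agree near their
ends, and then the rounding does not affect differences of $r$.

For each $x\in\Sigma$ choose a path $\lambda_x$ from $p$ to $x$. We take $\lambda_p$ constant, and $\lambda_{p'}$
the short boundary segment. For a path $w$ from $x$ to $y$, let $\cl w\in\Gamma$ be the class of
$\lambda_xw\lambda_y^{-1}$. Thus $\cl{ww'}=\cl w\cl{w'}$.

\begin{Definition}\label{def:HS}
Let $c$ be a curve and $x\notin c$. A \emph{tether} from $x$ to $c$ is a path $\delta$ that starts at $x$ and meets
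$c$ exactly at its final point. Given $\delta$, orient $c$ so that $\delta$ arrives on its right side, and define in
the group algebra $R\Gamma$
\begin{equation}\label{eq:z}
z(c,\delta)=a\,\kappa^{r(c)}\cl{\delta c\delta^{-1}}+a^{-1}\kappa^{-r(c)}\cl{\delta c\delta^{-1}}^{-1}.
\end{equation}
Let $J$ be the two-sided ideal generated by all differences $z(c,\delta)-z(c,\delta')$, where $\delta,\delta'$ are
tethers to $c$ from the same point. Put $H(\Sigma)=R\Gamma/J$. Let $[c]_x\in H(\Sigma)$ be the image of
$z(c,\delta)$ for any tether $\delta$ from $x$.
\end{Definition}

\begin{Lemma}\label{lem:basic}
The following hold in $H(\Sigma)$.
\begin{enumerate}
\item[(i)] If a path $w$ from $x$ to $y$ misses $c$, then $[c]_x\cl w=\cl w[c]_y$.
\item[(ii)] If $c,c'$ are disjoint and $x\notin c\cup c'$, then $[c]_x$ and $[c']_x$ commute.
\item[(iii)] If $c$ bounds a disk that does not contain $x$, then $[c]_x=-a^2-a^{-2}$.
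\item[(iv)] The element $[c]_x$ depends only on the isotopy class of $c$ in $\Sigma\setminus\{x\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If $\delta$ is a tether from $y$, then $w\delta$ is a tether from $x$.

(ii) Follow a path from $x$ until it first meets $c\cup c'$, say on $c'$. This gives a tether $\delta$ such that
the loop $\delta c'\delta^{-1}$ misses $c$. Apply (i) to this loop.

(iii) The disk lies on the left of $c$, so $r(c)=1$. The loop in \eqref{eq:z} is trivial, and $a\kappa=-a^{-2}$.

(iv) An ambient isotopy fixing $x$ carries a tether along, and does not change \eqref{eq:z}.
\end{proof}

\section{Layered diagrams}\label{s6}

In this section we show that products in $H(\Sigma)$ can be computed by the Kauffman state sum.

\begin{Definition}
A \emph{layered diagram} $D$ consists of an immersed path $w\colon[0,1]\to\Sigma$, called the \emph{strand},
together with curves $c_1,\dots,c_m$ $(m\ge0)$ and \emph{times} $0<s_1<\dots<s_m<1$. The strand may meet
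$\partial\Sigma$ only at its ends. The only multiple points of $w,c_1,\dots,c_m$ must be finitely many transverse
double points, called crossings, and none of $w(0),w(1),w(s_1),\dots,w(s_m)$ may be a crossing. The \emph{value} of
$D$ is
\begin{equation}\label{eq:V}
V(D)=\kappa^{r(w)}\,\cl{w_0}\,[c_1]_{w(s_1)}\,\cl{w_1}\cdots[c_m]_{w(s_m)}\,\cl{w_m}\in H(\Sigma),
\end{equation}
where $w_0,\dots,w_m$ are the pieces into which the $s_i$ cut $w$.
\end{Definition}

Each branch through a crossing has a time: this is $s_i$ for a branch of $c_i$, and the parameter value for a
branch of $w$. The two times at a crossing differ. We let the earlier branch pass over the later one, so that $D$
becomes a tangle diagram. The closed interval between the two times is the \emph{span} of the crossing. A crossing
is \emph{innermost} if its span does not properly contain the span of another crossing. A diagram with a crossing
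has an innermost crossing. We reparametrize time freely, preserving its direction.

\begin{Lemma}\label{lem:retime}
Move the time of one curve $c_i$ from $s_i$ to a new admissible value $s$, and suppose that no branch crossing
$c_i$ has its time between $s_i$ and $s$. Then neither $V(D)$ nor the tangle diagram changes.
\end{Lemma}

\begin{proof}
The part of the strand between the two times misses $c_i$, and so does every curve whose time lies between them.
Apply Lemma \ref{lem:basic}(i), (ii).
\end{proof}

If $D$ has no crossings, then Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:flat}
V(D)=\kappa^{r(w)}\,[c_1]_{w(0)}\cdots[c_m]_{w(0)}\,\cl w .
\end{equation}
This is independent of the times, and invariant under ambient isotopies that are fixed near the ends of $w$.

\begin{Lemma}\label{lem:smooth}
Let $v$ be an innermost crossing of a layered diagram $D$, and suppose that at least one branch at $v$ belongs to
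the strand. Then both smoothings at $v$ can be layered without changing any other overcrossing, in such a way that
\begin{equation}\label{eq:Vskein}
V(D)=a^{\varepsilon}V(D_{\rm or})+a^{-\varepsilon}V(D_{\rm un}).
\end{equation}
\end{Lemma}

\begin{proof}
The smoothings are made in a small disk about $v$. In computing classes of paths we identify the points of this
disk with $v$.

\emph{Case 1: the other branch belongs to a curve $c=c_i$.} Let $s$ be the time at which the strand passes through
$v$. Since $v$ is innermost, Lemma \ref{lem:retime} lets us move $s_i$ as close to $s$ as we like, on the same
side. The short piece of strand between $x=w(s_i)$ and $v$ is then a tether. Orient $c$ so that $x$ lies on its
right. If $s_i<s$, then $c$ is the upper branch and the strand crosses it from right to left. If $s_i>s$, then $c$
is the lower branch and the strand crosses it from left to right. In both cases $\varepsilon=1$.

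In $D_{\rm or}$ the curve $c$ is absorbed by the strand, which makes one circuit of $c$ on reaching $v$. In
$D_{\rm un}$ it makes the circuit in the opposite direction. Let the circuit take place in a very short time
interval about $s$; then all other overcrossings are preserved. The new strands have $r$ equal to $r(w)+r(c)$ and
$r(w)-r(c)$, respectively. Substituting \eqref{eq:z} for $[c]_x$ in \eqref{eq:V} gives \eqref{eq:Vskein}.

\emph{Case 2: both branches belong to the strand.} Let $[s,s']$ be the span of $v$, and let $y$ be the restriction
of $w$ to it. Since $v$ is innermost, $y$ is a simple loop, and the curves with times in $(s,s')$ miss $y$ and each
other. By Lemma \ref{lem:retime} we may move their times to just after $s'$.

The diagram $D_{\rm or}$ has a strand $w'$, obtained by deleting $y$, and a new curve $c$, which we orient by $y$.
Give $c$ the time at which $w'$ passes $v$. The diagram $D_{\rm un}$ has a strand $w''$, obtained by running through
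$y$ backwards. Every other crossing has at most one of its two times in $[s,s']$, so its overcrossing is preserved
in both diagrams.

Let $\theta\in(-\pi,\pi)$ be the angle from the tangent of $w$ at time $s$ to its tangent at time $s'$. The sign of
$\theta$ is $\varepsilon$. Let $\phi$ be the total turning of $y$, and $\omega$ that of the rest of $w$. The total
turnings of $w,w',c,w''$ are
\[
\omega+\phi,\qquad\omega+\theta,\qquad\phi-\theta,\qquad\omega-\phi+2(\theta-\varepsilon\pi).
\]
Writing $\rho=r(c)$, we get $r(w)=r(w')+\rho$ and $r(w'')=r(w')-\rho-\varepsilon$. Near $v$ the strand $w'$ lies on
the right of $c$ if $\varepsilon=-1$, and on the left if $\varepsilon=1$. So by \eqref{eq:z} the curve $c$
contributes to $V(D_{\rm or})$ the factor
\[
[c]=a^{-\varepsilon}\kappa^{\rho}\cl y+a^{\varepsilon}\kappa^{-\rho}\cl y^{-1}.
\]
Since $(a\kappa)^{-\varepsilon}=-a^{2\varepsilon}$, this is equivalent to
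\[
\kappa^{\rho}\cl y=a^{\varepsilon}[c]+a^{-\varepsilon}\kappa^{-\rho-\varepsilon}\cl y^{-1}.
\]
Multiply by $\kappa^{r(w')}$, and on the left and right by the factors of \eqref{eq:V} that come before time $s$
and after time $s'$. This gives \eqref{eq:Vskein}.
\end{proof}

A \emph{state} $\xi$ of $D$ is a choice of smoothing at every crossing. Let $D_\xi$ be the resulting diagram
without crossings, and let $\operatorname{wt}(\xi)$ be the product of the corresponding coefficients $a^{\pm1}$ in
\eqref{eq:kauf}.

\begin{Proposition}\label{prop:state}
Every layered diagram $D$ satisfies $V(D)=\sum_\xi\operatorname{wt}(\xi)V(D_\xi)$.
\end{Proposition}

\begin{proof}
Call $D$ \emph{good} if it satisfies this equation. The right side depends only on the tangle diagram, and obeys
the first relation in \eqref{eq:kauf} at every crossing. So in the situation of Lemma \ref{lem:smooth},
\begin{equation}\label{eq:twothree}
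\text{if two of $D$, $D_{\rm or}$, $D_{\rm un}$ are good, then so is the third.}
\end{equation}
Diagrams without crossings are good. Let $k\ge1$, and assume that all diagrams with fewer than $k$ crossings are
good. We treat $k$ crossings in three steps.

\emph{Step 1. A diagram with at most $k$ crossings is good if some innermost crossing involves the strand.}
This follows from \eqref{eq:twothree}.

\emph{Step 2. Let $c,c'$ be transverse curves with $j$ crossings, where $1\le j\le k$, and let $x\notin c\cup c'$.
Then}
\begin{equation}\label{eq:cc}
[c]_x[c']_x=\sum_\xi\operatorname{wt}(\xi)\prod_{d}[d]_x ,
\end{equation}
\emph{where $\xi$ runs over the states of $c$ placed over $c'$, and $d$ over the curves of the smoothing $\xi$.}

The component of $\Sigma\setminus(c\cup c')$ that contains $x$ has a corner at some crossing, so it borders on
$c$. By Lemma \ref{lem:basic}(i), (iv), moving $x$ in this component conjugates both sides of \eqref{eq:cc} by the
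same element. We may therefore assume that $x$ lies in a small disk $N$ that meets $c$ in an arc and misses $c'$.
Let $E_0$ be the layered diagram that consists of a short embedded strand in $N\setminus c$ ending at $x$, and the
curves $c,c'$ in this order. After cancelling the invertible factor contributed by the strand, \eqref{eq:cc} says
that $E_0$ is good.

Join the short strand to $c$ by one new crossing $v$ in $N$. This produces a strand that starts in $N$, passes
through $v$, runs once around $c$, passes through $v$ again, and ends at $x$. Give $c'$ a time later than the second
passage through $v$. We obtain a layered diagram $E$ with $j+1$ crossings, and we smooth it in two ways.

First let $v'$ be the last point at which the strand crosses $c'$. Its span starts after the first passage through
$v$, and lies in the span of every other crossing with $c'$. Hence $v'$ is innermost. Both smoothings at $v'$ have
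$j$ crossings and no curves, so they are good by Step 1. By \eqref{eq:twothree}, $E$ is good.

Next, $v$ is innermost as well, because every other span contains the time of $c'$ and the span of $v$ does not.
The oriented smoothing at $v$ is $E_0$. The other smoothing has $j$ crossings, all involving the strand, so it is
good by Step 1. By \eqref{eq:twothree}, $E_0$ is good.

\emph{Step 3. Every diagram $D$ with $k$ crossings is good.}
By Step 1 we may assume that an innermost crossing lies on two curves $c,c'$, with times $s<s'$. By Lemma
\ref{lem:retime} we may move $s$ to just before $s'$. Then $V(D)$ contains the factor $[c]_x[c']_x$ with $x=w(s')$.
Expand this factor by \eqref{eq:cc}. The term for $\xi$ is $\operatorname{wt}(\xi)$ times the value of the layered
diagram in which $c,c'$ are replaced by the curves of $\xi$, all with times close to $s'$. This diagram arises from
$D$ by smoothing the crossings of $c$ with $c'$ according to $\xi$, and its other overcrossings are those of $D$. It
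has fewer than $k$ crossings, so it is good. Summing over $\xi$ shows that $D$ is good.
\end{proof}

\section{A basis for $H(\Sigma)$}\label{s7}

In this section we identify $H(\Sigma)$ with $M(\Sigma)$ as an $R$-module, and embed $\mathcal S(\Sigma)$ in it. All
strands now run from $p$ to $p'$, and agree near their ends with fixed segments transverse to $\partial\Sigma$. A
layered diagram thus represents an element of $M(\Sigma)$.

By Lemma \ref{lem:prz} there is an $R$-linear map $\Phi\colon M(\Sigma)\to H(\Sigma)$ that sends each simple diagram
to its value \eqref{eq:flat}. In a diagram without crossings, a disk bounded by one of the curves misses the strand,
since the strand reaches $\partial\Sigma$. So Lemma \ref{lem:basic}(iii) and Proposition \ref{prop:state} give
\begin{equation}\label{eq:PhiV}
\Phi(D)=V(D)\qquad\text{for every layered diagram }D .
\end{equation}
We now construct the inverse of $\Phi$.

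\begin{Lemma}\label{lem:homotopy}
Let $D,D'$ be layered diagrams with the same curves and times. Suppose that their strands $w,w'$ are homotopic,
with fixed ends, through paths whose position at time $s_i$ is off $c_i$ for each $i$. Then
$\kappa^{-r(w)}D=\kappa^{-r(w')}D'$ in $M(\Sigma)$.
\end{Lemma}

\begin{proof}
A small counterclockwise curl in the strand raises $r$ by $1$. Its crossing is negative, so by \eqref{eq:kauf} it
multiplies the diagram by $-a^{-3}=\kappa$. After adding such curls we may assume that $r(w)=r(w')$.

The diagram $D$ depicts the tangle formed by the arc $s\mapsto(w(s),1-s)$ and the horizontal curves
$c_i\times\{1-s_i\}$. The homotopy gives an isotopy from this tangle to that of $D'$. The vector field is horizontal,
so it is never tangent to the arc, and it frames the arc throughout the isotopy. The blackboard framing is equivalent
to the framing by the horizontal normal of $w$. The twisting of the latter relative to the vector field is the total
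turning of $w$, which equals that of $w'$. So $D$ and $D'$ depict isotopic framed tangles.
\end{proof}

Every element of $\Gamma$ equals $\cl w$ for some layered diagram $D_w$ with strand $w$ and no curves. By Lemma
\ref{lem:homotopy} there is a well-defined $R$-linear map
\[
\Theta\colon R\Gamma\to M(\Sigma),\qquad\cl w\mapsto\kappa^{-r(w)}D_w .
\]

\begin{Lemma}\label{lem:theta}
Let $D$ be a layered diagram, and for each $i$ choose any tether $\delta_i$ from $w(s_i)$ to $c_i$. Define
$\tilde V\in R\Gamma$ by the formula \eqref{eq:V}, with $z(c_i,\delta_i)$ in place of $[c_i]_{w(s_i)}$. Then
$\Theta(\tilde V)=D$.
\end{Lemma}

\begin{proof}
We use induction on the number of curves. If there are none, this is the definition of $\Theta$. Otherwise deform
the strand in a short time interval about $s_1$, so that it runs out along $\delta_1$, is about to reach $c_1$ at time
$s_1$, crosses $c_1$, and comes back the same way. Put the result in general position, and replace $\delta_1$ by the
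short piece of strand from time $s_1$ to the crossing. During the deformation $w(s_1)$ slides along $\delta_1$ and
stays off $c_1$. So $\kappa^{-r(w)}D$ is unchanged by Lemma \ref{lem:homotopy}, and $\kappa^{-r(w)}\tilde V$ is
unchanged by \eqref{eq:z}.

Now smooth this crossing as in Case 1 of Lemma \ref{lem:smooth}. No change of time or tether is needed, so the
computation made there is valid in $R\Gamma$. It gives $\tilde V=a\tilde V_{\rm or}+a^{-1}\tilde V_{\rm un}$, where
$\tilde V_{\rm or},\tilde V_{\rm un}$ are formed from $D_{\rm or},D_{\rm un}$ with the remaining tethers. These
diagrams have one curve fewer. Hence $\Theta(\tilde V)=aD_{\rm or}+a^{-1}D_{\rm un}=D$.
\end{proof}

\begin{Theorem}\label{thm:basis}
The map $\Phi\colon M(\Sigma)\to H(\Sigma)$ is bijective. Thus the values of the simple diagrams form an $R$-basis
of $H(\Sigma)$.
\end{Theorem}

\begin{proof}
By \eqref{eq:PhiV}, $\Phi\Theta$ is the quotient map $R\Gamma\to H(\Sigma)$. So $\Phi$ is surjective.

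The ideal $J$ is spanned by the elements $g\,(z(c,\delta)-z(c,\delta'))\,h$, where $g,h\in\Gamma$ and
$\delta,\delta'$ are tethers from a point $x$. We may take $x$ in the interior, since moving it only conjugates the
difference. Choose a layered diagram with the single curve $c$ such that $w(s_1)=x$, $\cl{w_0}=g$ and $\cl{w_1}=h$.
Applying Lemma \ref{lem:theta} with $\delta$ and with $\delta'$, we see that $\Theta$ kills the given element. So
$\Theta$ induces a map $H(\Sigma)\to M(\Sigma)$. By Lemma \ref{lem:theta} this map sends $\Phi(D)$ to $D$ for every
simple diagram $D$. Hence $\Phi$ is injective.
\end{proof}

\begin{Theorem}\label{thm:embed}
The $R$-linear map $\psi\colon\mathcal S(\Sigma)\to H(\Sigma)$ that sends each multicurve $c_1\cup\dots\cup c_m$ to
$[c_1]_p\cdots[c_m]_p$ is an injective algebra homomorphism.
\end{Theorem}

\begin{proof}
Let $w_*$ be a short arc from $p$ to $p'$ close to the boundary, so that $\cl{w_*}=1$. Draw all link diagrams away
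from $w_*$. By \eqref{eq:flat}, $\psi(L)=\kappa^{-r(w_*)}\Phi(w_*\cup L)$ for $L\in\mathcal S(\Sigma)$. Distinct
multicurves $\mu$ give distinct simple diagrams $w_*\cup\mu$, so $\psi$ is injective by Theorem \ref{thm:basis}.

Let $\mu,\mu'$ be multicurves in general position. Then $w_*\cup\mu\mu'$ is a layered diagram, if the curves of $\mu$
are given earlier times than those of $\mu'$. Its value is $\kappa^{r(w_*)}\psi(\mu)\psi(\mu')$. By \eqref{eq:PhiV} we
obtain $\psi(\mu\mu')=\psi(\mu)\psi(\mu')$.
\end{proof}

\section{The proof of Theorems \ref{thm:1}, \ref{thm:2}, \ref{thm:3}}\label{s8}

From now on $\Sigma=\Sigma_n$, with the Euclidean metric and a constant vector field, and $R=\K$.

Let $\delta$ be a tether from $x$ to a curve $c$, and let $g=\cl{\delta c\delta^{-1}}$ with $c$ traversed
counterclockwise. If $x$ is outside $c$, then the orientation in Definition \ref{def:HS} is counterclockwise and
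$r(c)=1$. If $x$ is inside $c$, then it is clockwise and $r(c)=-1$. Since $a\kappa=-q^{-1}$ and $a\kappa^{-1}=-q^2$,
\begin{equation}\label{eq:planar}
z(c,\delta)=-\big(q^{-e}g+q^{e}g^{-1}\big),\qquad
e=\begin{cases}1&\text{if $x$ is outside $c$,}\\2&\text{if $x$ is inside $c$.}\end{cases}
\end{equation}

\begin{Proposition}\label{prop:same}
We have $H(\Sigma_n)=\K\otimes_\F\Hn$, as quotients of $\K\Gamma$.
\end{Proposition}

\begin{proof}
Let $J_0$ be the ideal of $\K\Gamma$ generated by the relations of Lemma \ref{lem:gpres}. We show that $J=J_0$.

With the above notation, let $U$ be the closure of the component of $\Sigma_n\setminus c$ that contains $x$, and let
$P\subseteq\Gamma$ be the image of $\pi_1(U,x)$. As $\delta$ varies over the tethers from $x$, the element $g$ varies
over its conjugates under $P$. So the relations of $J$ attached to $c$ and $x$ say that
\begin{equation}\label{eq:rel}
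q^{-e}g+q^eg^{-1}\text{ commutes with }P .
\end{equation}
Up to simultaneous conjugation in $\Gamma$, the pair $(g,P)$ depends only on the isotopy class of $c$ and on $e$. Let
$J_c$ be the ideal generated by the relations \eqref{eq:rel} for $e=1,2$. Then $J=\sum_cJ_c$, and
$\beta(J_c)=J_{\beta(c)}$ for $\beta\in B_n$.

If $c$ encloses no hole, then $g=1$ and $J_c=0$. If $c$ is the convex curve around the holes in an interval
$I\subseteq[n]$, then we can take $g=g_I$. In this case $P$ is generated by $g_I$ and the $g_k$ $(k\notin I)$ when
$e=1$, and by the $g_k$ $(k\in I)$ when $e=2$. So the ideals $J_c$ of these convex curves have sum $J_0$. Every other
curve lies in the $B_n$-orbit of a convex one, and $J_0$ is $B_n$-stable by Proposition \ref{prop:braid}. Therefore
$J=J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The point $p$ lies outside every curve. By \eqref{eq:planar}, each $[c]_p=-(q^{-1}g+qg^{-1})$ lies in the
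$\F$-subalgebra $\Hn$ of $H(\Sigma_n)$. So the injective homomorphism of Theorem \ref{thm:embed} restricts to
$\psi\colon\AW(n)\to\Hn$. For the curve that defines $\Lambda_K$, a tether from $p$ to its upper side gives $g=g_K$.
Hence $\psi(\Lambda_K)=q^{-1}g_K+qg_K^{-1}=T_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For a simple diagram $D$ with strand $w$ and multicurve $\mu$, put
\begin{equation}\label{eq:b}
b(D)=\psi(\mu)\cl w\in\Hn .
\end{equation}
By \eqref{eq:flat} we have $b(D)=\kappa^{-r(w)}V(D)$. By Theorem \ref{thm:basis} and Proposition \ref{prop:same}, the
$b(D)$ form a $\K$-basis of $\K\otimes_\F\Hn$, and hence an $\F$-basis of $\Hn$. This basis contains
$\psi(\mu)=b(w_*\cup\mu)$ for every multicurve $\mu$.

A diffeomorphism that represents $\beta\in B_n$ carries tethers from $p$ to tethers from $p$, and counterclockwise
curves to counterclockwise curves. So $\beta([c]_p)=[\beta(c)]_p$ by \eqref{eq:planar}. Consequently
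$\beta\psi=\psi\beta$ and $\beta(b(D))=b(\beta(D))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\mathcal U=\sum_K\mathcal At_K$. It contains $1$. Since $t_k^{-1}=T_k-t_k$ with $T_k\in\mathcal A$ central, it
suffices to show that $t_Kt_k\in\mathcal U$ for $K\subseteq[n]$ and $k\in[n]$. Put
\[
K'=\{j\in K\mid j<k\},\qquad L=\{j\in K\mid j>k\},\qquad L'=L\cup\{k\}.
\]
Then $t_{L'}=qt_kt_L$. Expanding $t_L^{-1}t_k^{-1}=qt_{L'}^{-1}$ and $t_{L'}^{-1}t_k=q^{-1}t_L^{-1}$ gives
\begin{align*}
t_Lt_k&=qT_{L'}-qt_{L'}+T_Lt_k+T_kt_L-T_LT_k,\\
t_{L'}t_k&=T_{L'}t_k-q^{-1}T_L+q^{-1}t_L .
\end{align*}
For $j<k$ the loop $g_j$ can be drawn disjoint from the curves that define $\Lambda_L$ and $\Lambda_{L'}$. So $t_{K'}$
commutes with $T_L$ and $T_{L'}$ by Lemma \ref{lem:basic}(i). Multiplying the two equations on the left by $qt_{K'}$, we
find that both right sides lie in $\mathcal U$. The first left side becomes $t_Kt_k$ if $k\notin K$, and the second
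becomes $t_Kt_k$ if $k\in K$.
\end{proof}

\section{The elements of $\Hn$ that commute with $t_0$}\label{s9}

In this section we read off the centralizer of $t_0$ from the basis \eqref{eq:b}. Recall that $G=q^2t_0^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:4}]
The outer boundary misses every curve, so $t_0$ commutes with $\mathcal A$ by Lemma \ref{lem:basic}(i). By
\eqref{eq:compl},
\begin{equation}\label{eq:quad}
\psi(\Lambda_{[n]})=q^{-1}t_0+qt_0^{-1}.
\end{equation}
Hence $\mathcal A+\mathcal At_0$ is a subalgebra that contains $t_0^{-1}$ and commutes with $t_0^m$.

Conversely, let $h$ commute with $t_0^m$. The full twist $\tau\in B_n$ acts on $\Hn$ as conjugation by $G$, so
$\tau^m(h)=h$. By Theorem \ref{thm:2}, $\tau^m$ permutes the finitely many simple diagrams $D$ for which $b(D)$ occurs
in $h$. Each such $D$ is therefore fixed by $\tau^N$ for some $N\ne0$. So the class $\cl w$ of its strand commutes with
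$G^N$ in the free group $\Gamma$. Since $G$ belongs to a free basis of $\Gamma$, the class $\cl w$ is a power of $G$.
By \eqref{eq:b} we get $h\in\mathcal A+\mathcal At_0$.

The arc from $p$ to $p'$ that runs the long way round the outer boundary has class $G$. So the elements $\psi(\mu)$
and $\psi(\mu)G$, with $\mu$ ranging over the multicurves, are distinct members of the basis. Thus
$\mathcal A\cap\mathcal At_0^{-1}=0$, and the sum $\mathcal A+\mathcal At_0$ is direct. The last assertion follows from
this, the injectivity of $\psi$, and \eqref{eq:quad}.
\end{proof}

\section{The center of $\Hn$}\label{s10}

In this section we prove Theorem \ref{thm:5}. Let $\mathcal Z$ be the central subalgebra generated by $T_1,\dots,T_n$.
The monomials in these elements are, up to sign, the images of distinct multicurves, so $\mathcal Z$ is a polynomial
algebra in $n$ variables. Let $\lambda$ be an indeterminate, and put $v=t_0t_1t_0^{-1}-t_1$.

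\begin{Lemma}\label{lem:v}
We have $t_0v=vt_0^{-1}$. If $F\in\mathcal Z[\lambda^{\pm1}]$ and $F(t_0)v=0$, then $F=0$.
\end{Lemma}

\begin{proof}
Let $u=t_0t_1-t_1t_0=vt_0$. Taking the commutator of $t_0^2=T_0t_0-1$ with $t_1$ gives $t_0u+ut_0=T_0u$. So
$t_0u=ut_0^{-1}$, which proves the first assertion.

Put $x_k=t_0^kt_1t_0^{-k}$ for $k\in\mathbb Z$. The class $g_1$ is represented by an embedded arc from $p$ to $p'$.
Applying powers of the full twist, we see that the same is true of the distinct classes $G^{-k}g_1G^k$. Each of these
arcs can be accompanied by any number of small curves around the holes. So the $x_k$ are linearly independent over
$\mathcal Z$, by \eqref{eq:b}. Hence so are the elements
\[
t_0^{2k}v=t_0^kvt_0^{-k}=x_{k+1}-x_k\qquad(k\in\mathbb Z).
\]
Now $F(-\lambda)F(\lambda)$ lies in $\mathcal Z[\lambda^{\pm2}]$, and $F(-t_0)F(t_0)v=0$. Therefore
$F(-\lambda)F(\lambda)=0$. Since $\mathcal Z[\lambda^{\pm1}]$ is a domain, $F=0$.
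\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5}]
Let $h$ be central. By Theorem \ref{thm:4} we can write $h=\psi(y)+\psi(y')t_0$ uniquely. Since $h$ commutes with
$\mathcal A$, both $y$ and $y'$ are central in $\AW(n)$. When $a$ is not a root of unity, the center of
$\mathcal S(\Sigma_n)$ is the polynomial algebra in the curves parallel to the boundary components
\cite[Theorem~1]{PS2}. So $y,y'$ are polynomials in $\Lambda_1,\dots,\Lambda_n,\Lambda_{[n]}$, with coefficients in $\F$
by Lemma \ref{lem:prz}. By \eqref{eq:quad}, $h=f(t_0)$ for some $f\in\mathcal Z[\lambda^{\pm1}]$.

By Lemma \ref{lem:v} we have $0=hv-vh=(f(t_0)-f(t_0^{-1}))v$, and so $f(\lambda)=f(\lambda^{-1})$. Thus $f$ is a
polynomial in $\lambda+\lambda^{-1}$, and $h\in\mathcal Z[T_0]$. Lemma \ref{lem:v} also shows that no nonzero element of
$\mathcal Z[\lambda^{\pm1}]$ vanishes at $t_0$. Hence $T_0,\dots,T_n$ are algebraically independent.
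\end{proof}

\section{Discussion}\label{s11}

We finish by explaining how the results of \cite{Ter} appear at $n=3$.

In $\AW(3)$ put $A=\Lambda_{23}$, $B=\Lambda_{12}$ and $C=\sigma_2(\Lambda_{12})$. Let $\alpha,\beta,\gamma,\Omega$ be
the central elements of $\Delta_q$ defined in \cite[Section~2]{Ter}. The presentation of Bullock and Przytycki
\cite{BP} (see also \cite{avatars}) says that $\AW(3)$ is obtained from $\Delta_q$ by adjoining central elements
$\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_{123}$ subject to
\begin{gather*}
\alpha=\Lambda_1\Lambda_{123}+\Lambda_2\Lambda_3,\qquad
\beta=\Lambda_3\Lambda_{123}+\Lambda_1\Lambda_2,\qquad
\gamma=\Lambda_2\Lambda_{123}+\Lambda_1\Lambda_3,\\
\Omega=(q+q^{-1})^2-\Lambda_1^2-\Lambda_2^2-\Lambda_3^2-\Lambda_{123}^2
-\Lambda_1\Lambda_2\Lambda_3\Lambda_{123}.
\end{gather*}
The four right sides are algebraically independent, and $\Delta_q$ is free over $\F[\alpha,\beta,\gamma,\Omega]$
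\cite[Lemma~10.1, Theorem~2.20]{Ter}. So $\Delta_q$ is a subalgebra of $\AW(3)$. In $\hat H_q(3)=\hat H_q$ we have
\[
t_{23}=(t_0t_1)^{-1},\qquad t_{12}=(t_3t_0)^{-1},\qquad\sigma_2(t_{12})=(t_2t_0)^{-1},
\]
so $\psi$ restricts on $\Delta_q$ to \eqref{eq:ter}. The generators $\rho,\sigma$ of $B_3$ used in \cite{Ter} are
$\sigma_2\sigma_1$ and $\sigma_1\sigma_2\sigma_1$. Thus, in view of \eqref{eq:quad}, the case $n=3$ of Theorems
\ref{thm:1} and \ref{thm:2} contains \cite[Theorems~4.1, 4.2, 4.4, 4.5]{Ter} and the injection in
\cite[Section~7]{avatars}. The case $n=3$ of Theorems \ref{thm:4} and \ref{thm:5} contains
\cite[Theorems~13.6, 14.1, 15.9]{Ter}. From \cite{Ter}, our proofs of the five theorems use only the identities quoted
in Section \ref{s3}.

The description of the whole of $\hat H_q$ as a relative skein module, and the resulting basis permuted by $B_3$,
appear to be new even for $n=3$. The hypothesis $q^4\ne1$ enters the five theorems only through Lemma
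\ref{lem:block}, which reduces the relations of $H(\Sigma_n)$ to the finite list in Definition \ref{def:H}. Theorems
\ref{thm:basis} and \ref{thm:embed} hold without it, in every genus. For $n\ge4$ the algebra $\Hn$ generalizes
$\hat H_q$ by increasing the number of holes. We make no claim about embeddings of $\AW(n)$ in the DAHA of type
$(C_m^\vee,C_m)$, which is a generalization in another direction.

\end{document}
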